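\documentclass[reqno,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mino}[thm]{Minoration}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Oq}{\mathsf{O}_4}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1\,&#2\\#3\,&#4\end{smallmatrix}\right)}
\newcommand{\bmat}[4]{\begin{pmatrix}#1\,&#2\\#3\,&#4\end{pmatrix}}

\begin{document}

\title[Elementary reductions on an affine quadric threefold]
{Elementary reductions on an affine quadric threefold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lamy and V\'en\'ereau that a tame
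automorphism of the affine quadric $\SL_2(\C)$ can be made linear by elementary
reductions. We also extend the theorem to every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Shestakov and Umirbaev \cite{SU:main} proved that the affine space of dimension~3
has wild automorphisms, by listing the ways in which the degree of a tame
automorphism can be lowered. Lamy and V\'en\'ereau \cite{LV} found that on the
quadric $\SL_2(\C)$ the list has a single item: elementary reductions suffice to
make any tame automorphism linear. Bisi, Furter and Lamy used this theorem to
show that the tame group acts on a CAT(0) square complex, and in the annex of
\cite{BFL} they gave a simplified proof, for a modified degree.

Both proofs rest on a lower bound for the degree of a polynomial $R$ in two
functions $u,t$. It is deduced from a ``parachute'' inequality, in the line of
\cite{SU:ineq,Ku:ineq,Ve}. One passes to the associated graded ring, determines
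the ideal of relations between the leading parts of $u$ and $t$, and takes the
multiplicity of its generator in the generic leading part of $R$. One then
follows this multiplicity through the successive derivatives of~$R$.

The point of this note is that all these steps can be replaced by counting terms.
Write $R=\sum a_i(t)u^i$, and suppose that $n+1$ terms have the largest degree. No
two of them are consecutive, so this degree is at least $2n\deg u$. On the other
hand, $n$ Euler operators $u\frac{\partial}{\partial u}-i$ remove all of them but
one, and then nothing is left to cancel. The bound follows at once. The device is
borrowed from a classical proof of Haj\'os' lemma \cite{Ha}, by which a complex
polynomial with $n+1$ monomials has no nonzero root of multiplicity greater
than~$n$.

From \cite{LV} we keep the statement of the bound and the plan of the induction,
with its division into cases; this plan is an instance of peak reduction (see
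\cite{SY}). The comparison between a polynomial and its derivative goes back to
\cite{SU:ineq}, and we phrase it with differential forms as in \cite{Ku:ineq}.
These parts become shorter too. We read the degree as the leading exponent of a
Laurent polynomial, which dispenses with good representatives and
pseudo-Jacobians, and each case of the induction comes down to one explicit chain
of at most three moves. We use no result from the papers just cited.

Section~\ref{sec:tame} contains the definitions and the statement of the theorem.
The lower bound is proved in Section~\ref{sec:mino} and the theorem in
Section~\ref{sec:proof}.

Section~\ref{sec:wild}, which is not needed for the proof, recovers the wild
automorphisms of \cite{LV} and treats positive characteristic. For the affine
space, Kuroda \cite{Ku:p} recently obtained wild automorphisms in characteristic
$p\ge7$. For the quadric we obtain the theorem and the examples for every $p$,
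which as far as we know is new.

\section{The tame group of $\SL_2(\C)$}\label{sec:tame}

\subsection{Elementary and tame automorphisms}

Let $q=x_1x_4-x_2x_3$ be the determinant of $X=\mat{x_1}{x_2}{x_3}{x_4}$, and let
$A=\C[x_1,\dots,x_4]/(q-1)$. We write an automorphism of the variety $\SL_2(\C)$
as a matrix $F=\mat{f_1}{f_2}{f_3}{f_4}$ with entries in $A$. A \textbf{side} of
$F$ is a row or a column. The two entries $u,t$ of a side are algebraically
independent and satisfy $du\wedge dt\neq0$, because this is so for the identity.

A \textbf{shear} is an automorphism that keeps one side of $X$, and adds to the
opposite side the kept side multiplied by a polynomial in its two entries. For
instance, the shears keeping the right column act by
\[
F\longmapsto S\circ F=\bmat{f_1+Pf_2}{f_2}{f_3+Pf_4}{f_4},
\qquad P\in\C[f_2,f_4].
\]
We call $F$ and $S\circ F$ \textbf{neighbours} along the kept side, and write
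$F\sim S\circ F$. Being neighbours along a given side is an equivalence relation.
A \textbf{chain} is a sequence $F_0\sim F_1\sim\dots\sim F_n$, with $n\ge0$.

Let $\Oq$ be the group of linear maps preserving $q$. An \textbf{elementary}
automorphism is a shear followed by a map $\mat{ax_1}{bx_2}{x_3/b}{x_4/a}\in\Oq$.
The \textbf{tame} group is generated by $\Oq$ and the elementary automorphisms,
and the automorphisms outside it are \textbf{wild}.

Let $\tau$ be the transposition. It is classical (see \cite{Di}) that every
element of $\Oq$ is of the form $X\mapsto MXN$ or $X\mapsto M\tau(X)N$, with
$M,N\in\SL_2(\C)$. Since $M$ and $N$ are products of unipotent triangular
matrices, the tame group is generated by $\tau$ and the shears. Moreover $\tau$
conjugates shears into shears. Hence
\begin{equation}\label{eq:connected}
\text{every tame automorphism is joined by a chain to $\mathrm{id}$ or to $\tau$.}
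\end{equation}

\subsection{The degree}

Order $\Z^3$ by the sum of the coordinates, and lexicographically in case of
equality. This order is compatible with addition and well-orders $\N^3$. As in
\cite{LV}, give $x_2,x_1,x_4,x_3$ the respective weights
\[
(0,1,0)<(1,0,0)<(0,1,1)<(1,0,1).
\]
The weight of a polynomial is the largest weight of its monomials. The
\textbf{degree} of $f\in A$ is the least weight of a polynomial representing $f$,
with $\deg 0=-\infty$. Nonzero constants have degree $0$, and nonconstant
functions have degree at least $(0,1,0)$.

The open set $x_1x_2x_3\neq0$ of the quadric is a torus, with coordinates $y_i$
given by
\[
x_1=y_1,\qquad x_2=y_2,\qquad x_3=y_1y_3,\qquad x_4=y_2y_3+y_1^{-1}.
\]
Thus $A$ is a subring of $B=\C[y_1^{\pm1},y_2^{\pm1},y_3^{\pm1}]$.

\begin{lem}\label{lem:deg}
The degree of a nonzero $f\in A$ is its largest exponent as an element of~$B$.
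\end{lem}

\begin{proof}
A monomial of weight $\alpha$ becomes $y^\alpha$ plus lower terms. So the largest
exponent of $f$ is at most the weight of any representative, with equality if the
monomials of the representative have distinct weights. Using $x_1x_4=x_2x_3+1$, we
find a representative whose monomials $x_1^ix_2^jx_3^kx_4^l$ all satisfy $il=0$.
The weight $(i+k,j+l,k+l)$ of such a monomial determines $i-l$, hence $i$ and $l$,
hence $j$ and $k$.
\end{proof}

It follows that $\deg fg=\deg f+\deg g$, and that
$\deg(f+g)\le\max(\deg f,\deg g)$, with equality when the two degrees differ. If
$f,g\neq0$ have the same degree, then $\deg(f-cg)<\deg f$ for some $c\in\C^*$.

\subsection{Elementary reductions and main result}

The degree of an automorphism is $\deg F=\sum\deg f_i$. The $f_i$ are nonconstant
and $f_1f_4-f_2f_3=1$, so
\begin{equation}\label{eq:half}
\tfrac12\deg F=\deg f_1+\deg f_4=\deg f_2+\deg f_3.
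\end{equation}
When we pass to a neighbour, the degree of each of the two modified entries
therefore varies by half the variation of $\deg F$.

An \textbf{elementary reduction} of $F$ is an automorphism $E\circ F$ of smaller
degree, with $E$ elementary. The following is \cite[Theorem~1]{LV}.

\begin{thm}\label{thm:main}
Every tame automorphism $F$ of $\SL_2(\C)$ can be brought into $\Oq$ by a sequence
of elementary reductions. More precisely, there is a chain from $F$ to an element
of $\Oq$ along which the degree strictly decreases.
\end{thm}

\section{The minoration}\label{sec:mino}

In this section $u,t$ are the two entries, in either order, of a side of an
automorphism.

\subsection{The cost of a derivative}

Expand a differential form in the exterior products of the $dy_i/y_i$, and define
its degree as the largest exponent occurring in the coefficients. Clearly
\[
\deg df\le\deg f,\qquad \deg f\omega=\deg f+\deg\omega,\qquad
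\deg(\omega\wedge\omega')\le\deg\omega+\deg\omega'.
\]

\begin{lem}\label{lem:der}
We have $\deg(du\wedge dt)\ge(0,1,0)$, and every nonzero $R\in\C[u,t]$ satisfies
$\deg\frac{\partial R}{\partial u}<\deg R+\deg t$.
\end{lem}

\begin{proof}
The usual nowhere vanishing regular $3$-form on the smooth hypersurface $q=1$ is
\[
\Omega=\frac{dx_1\wedge dx_2\wedge dx_3}{\partial q/\partial x_4}
=dy_1\wedge dy_2\wedge dy_3,
\]
of degree $(1,1,1)$. Since $du\wedge dt\ne0$, there is a $k$ such that
$dx_k\wedge du\wedge dt=g\Omega$ with $g\in A\smallsetminus\{0\}$. Hence
$\deg(du\wedge dt)\ge(1,1,1)-\deg x_k\ge(0,1,0)$. The second assertion follows by
taking degrees in $\frac{\partial R}{\partial u}\,du\wedge dt=dR\wedge dt$.
\end{proof}

\subsection{Counting terms}

The next statement is the bound of \cite[\S3.4]{LV}, itself modelled on
\cite[Lemma~3.3(i)]{Ku:main}, in the case where we need it.

\begin{mino}\label{mino}
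If $\deg u\notin\N\deg t$ and $R\in\C[u,t]\smallsetminus\C[t]$, then
$\deg(tR)>\deg u$.
\end{mino}

\begin{proof}
We may assume $\deg u>\deg t$, the result being obvious otherwise. Write
$R=\sum a_i(t)u^i$. Let $M$ be the largest degree of a term $a_i(t)u^i$, and let
$i_0<\dots<i_n$ be the indices where it is reached. If $n=0$, then
$\deg R=M\ge\deg u$ and we are done. Assume $n\ge1$.

No two of these indices are consecutive, since
$\deg u=\deg a_i(t)-\deg a_{i+1}(t)$ would be a multiple of $\deg t$. So
$i_n\ge2n$, and $M\ge2n\deg u$. Now consider
\[
\prod_{j=1}^n\Bigl(u\frac{\partial}{\partial u}-i_j\Bigr)R
=\sum_i(i-i_1)\cdots(i-i_n)\,a_i(t)u^i .
\]
The right-hand side has exactly one term of degree $M$, namely the one of index
$i_0$, so it has degree $M$. By Lemma~\ref{lem:der}, each of the $n$ operators on
the left raises the degree by less than $\deg u+\deg t$. Therefore
\[
2n\deg u\le M<\deg R+n(\deg u+\deg t),
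\]
and $\deg R>n(\deg u-\deg t)\ge\deg u-\deg t$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $\A$ be the set of automorphisms joined to $\Oq$ by a chain of strictly
decreasing degrees. It contains $\Oq$, so by \eqref{eq:connected} the theorem
follows from the next proposition.

\begin{pro}\label{pro:main}
If $F\in\A$, then every neighbour $G$ of $F$ is in $\A$.
\end{pro}

Write $F=(C_1,C_2)$ in columns. We shall use the symmetries $\tau$ and
\[
\rho_c\colon(C_1,C_2)\mapsto(cC_2,-C_1/c),\qquad c\in\C^*.
\]
They belong to $\Oq$, permute the entries up to scalars, and send neighbours to
neighbours. So composing with them on the left preserves the degree and the
set~$\A$. They generate all the symmetries of the square formed by the four sides.

We prove the proposition by induction on $\deg F$. It is obvious if $G=F$ or
$\deg G>\deg F$, so we assume $G\ne F$ and $\deg G\le\deg F$.

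Suppose first that $F\in\Oq$. By symmetry we may assume $G=(C_1+PC_2,C_2)$. By
\eqref{eq:half} we have $\deg(Pf_2)\le\deg f_1\le(1,0,1)$ and
$\deg(Pf_4)\le\deg f_3\le(1,0,1)$. One of the linear forms $f_2,f_4$ is not
proportional to $x_2$, and so has degree at least $(1,0,0)$. Hence
$\deg P\le(0,0,1)<(0,1,0)$. Thus $P$ is constant and $G\in\Oq$.

Otherwise $F$ has a neighbour $F'\in\A$ with $\deg F'<\deg F$. Call an automorphism
\textbf{low} if its degree is less than $\deg F$. By the induction hypothesis,
every neighbour of a low element of $\A$ is in $\A$. So \emph{it suffices to go
from $F'$ to $G$ by shears and symmetries, all the intermediate terms being low.}

By symmetry we may assume that $F'$ is a neighbour of $F$ along the right column,
\[
F'=(C_1+PC_2,C_2),\qquad P\in\C[f_2,f_4],
\]
and that $G$ is a neighbour of $F$ along the right column, the left column or the
bottom row. By \eqref{eq:half} we have $\deg(f_3+Pf_4)<\deg f_3$, whence
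\begin{equation}\label{eq:P}
\deg(Pf_4)=\deg f_3.
\end{equation}

\subsection{Case of the right column}

Here $F'\sim G$, and we are done.

\subsection{Case of the left column}

Here $G=(C_1,C_2+QC_1)$ with $Q\neq0$, and $\deg(Qf_3)\le\deg f_4$ by
\eqref{eq:half}. Adding \eqref{eq:P} gives $\deg P+\deg Q\le0$. So $P$ is a
constant $c\ne0$, and therefore $\deg f_3=\deg f_4$ and $\deg f_1=\deg f_2$. With
$C=C_1+cC_2$, we have
\[
F'=(C,C_2)\sim(C,-C_1/c)\overset{\rho_{-c}}{\longmapsto}
(C_1,C/c)=(C_1,C_2+C_1/c)\sim G .
\]
The intermediate terms have the same degree as $F'$, so they are low.

\subsection{Case of the bottom row}

Put $u=f_2$, $v=f_3$, $t=f_4$, and write $[g,h]$ for the matrix
$\mat{*}{g}{h}{t}$ of determinant~$1$. If $[g,h]$ is an automorphism, its degree
is $2(\deg g+\deg h)$, and we obtain a neighbour by adding an element of
$t\,\C[h,t]$ to $g$, or an element of $t\,\C[g,t]$ to $h$. In this notation
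$F=[u,v]$ and
\begin{align*}
F'&=[u,v'], & v'&=v+tP, & P&\in\C[u,t], & \deg v'&<\deg v,\\
G&=[u',v], & u'&=u+tQ, & Q&\in\C[v,t], & \deg u'&\le\deg u.
\end{align*}
These two inequalities show that the intermediate terms of the chains below are
low.

\begin{enumerate}[(i)]
\item If $\deg v\in\N\deg t$, choose $v_0=v-ct^n$ with $n\ge1$ and
$\deg v_0<\deg v$. Since $\C[v_0,t]=\C[v,t]$, we have the chain
\[
[u,v']\sim[u,v_0]\sim[u',v_0]\sim[u',v].
\]

\item If $\deg u\in\N\deg t$, choose $u_0=u-ct^n$ with $n\ge1$ and
$\deg u_0<\deg u$. Since $\C[u_0,t]=\C[u,t]$, we have the chain
\[
[u,v']\sim[u_0,v']\sim[u_0,v]\sim[u',v].
\]

\item Otherwise Minoration~\ref{mino} applies to both pairs $(u,t)$ and $(v,t)$.
By \eqref{eq:P} we have $\deg(tP)=\deg v\notin\N\deg t$, so $P\notin\C[t]$. The
minoration for $(u,t)$ gives
\[
\deg v=\deg(tP)>\deg u\ge\deg(tQ),
\]
and the minoration for $(v,t)$ then forces $Q\in\C[t]$. So $\C[u',t]=\C[u,t]$, and
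we have the chain
\[
[u,v']\sim[u',v']\sim[u',v].
\]
\end{enumerate}
This proves Proposition~\ref{pro:main} and Theorem~\ref{thm:main}. \qed

\section{Wild automorphisms}\label{sec:wild}

\subsection{The case of $\SL_2(\C)$}\label{sec:example}

We recall the examples of \cite[\S5]{LV}. Let $h=(x_1+x_4)^n$ with $n\ge1$, and
\[
\sigma_n=\bmat{1}{0}{h}{1}X\bmat{1}{0}{-h}{1}
=\bmat{x_1-hx_2}{x_2}{x_3+h(x_1-x_4)-h^2x_2}{x_4+hx_2}.
\]
This is an automorphism because conjugation preserves the trace. Its entries have
degrees $\mat{a+b}{a}{a+2b}{a+b}$, where $a=(0,1,0)$ and $b=(0,n,n)$; in
particular $\sigma_n\notin\Oq$. The two degrees on each side are linearly
independent, so a nonconstant polynomial in the entries of a side has degree
$ia+jb$ with $i\ge1$. But as in \eqref{eq:P}, a shear lowering the degree would
require such a polynomial of degree $\pm b$. By Theorem~\ref{thm:main},
$\sigma_n$ is wild.

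\subsection{The case of positive characteristic}

\begin{pro}
Theorem~\ref{thm:main} holds, and the $\sigma_n$ are wild, over any algebraically
closed field $K$ of characteristic $p>0$.
\end{pro}

We used the characteristic only once, to know that
$(i_0-i_1)\cdots(i_0-i_n)\neq0$. So it suffices to prove Minoration~\ref{mino}
over $K$. We replace the Euler operators by the Cartier operator, which we apply
to large powers of $R$ as in the theory of $F$-thresholds \cite{BMS}.

By \cite[Theorem~7.2]{Ka}, applied to the smooth $K$-algebra $B$, there is an
additive map $\Car$ from closed $2$-forms to $2$-forms which vanishes on exact
forms and satisfies
\[
\Car(f^pg^{p-1}h^{p-1}\,dg\wedge dh)=f\,dg\wedge dh\qquad(f,g,h\in B).
\]
We need two consequences.

\begin{enumerate}[(a)]
\item For $a,b\ge1$ and $c\in K$, the form $c\,u^{a-1}t^{b-1}du\wedge dt$ is sent
to $c^{1/p}u^{a/p-1}t^{b/p-1}du\wedge dt$ if $p$ divides both $a$ and $b$.
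Otherwise it is exact, and is sent to~$0$.

\item Every closed $2$-form $\omega$ satisfies $p\deg\Car(\omega)\le\deg\omega$.
Indeed, write $\omega=\sum y^\alpha\omega_\alpha$, where $\omega_\alpha$ has
constant coefficients in terms of the $dy_i/y_i$, and put
$\lambda_\alpha=\sum\alpha_i\,dy_i/y_i$. Closedness means that
$\lambda_\alpha\wedge\omega_\alpha=0$ for all $\alpha$. If $\alpha\notin p\Z^3$,
then $\omega_\alpha=\lambda_\alpha\wedge\eta$ for some $\eta$ with constant
coefficients, and $y^\alpha\omega_\alpha=d(y^\alpha\eta)$ is sent to $0$. If
$\alpha\in p\Z^3$, then $y^\alpha\omega_\alpha$ is sent to $y^{\alpha/p}$ times a
form with constant coefficients.
\end{enumerate}

\begin{proof}[Proof of Minoration~\ref{mino} over $K$]
Let $m\ge1$ be the degree of $R$ in the variable $u$. If $m=1$, the two terms of
$R=a_1(t)u+a_0(t)$ have different degrees, so $\deg R\ge\deg u$ and we are done.

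Assume $m\ge2$. For $r=p^e$, write $2r-1=Nm+i$ with $0\le i<m$; then $N<r$. The
polynomial $u^iR^N$ has degree $2r-1$ in $u$. Choose $0\le j<r$ such that
$T=t^ju^iR^N$ contains a monomial $u^{2r-1}t^{br-1}$ with $b\ge1$. By (a),
\[
\Car^e(T\,du\wedge dt)=L\,du\wedge dt,
\]
where $L\in K[u,t]$ has degree exactly $1$ in $u$. By the case $m=1$ we have
$\deg L\ge\deg u$. Setting $w=\deg(du\wedge dt)$, we deduce from (b) that
\[
r(\deg u+w)\le\deg T+w\le r\deg(tR)+m\deg u+w.
\]
If $\deg(tR)\le\deg u$, this gives $(r-1)w\le m\deg u$ for every $e$. That is
impossible, because the coordinates of $w$ have positive sum by
Lemma~\ref{lem:der}.
\end{proof}

\end{document}
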